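\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large On exponentially decreasing Casimir pressure\\ on an arbitrary smooth surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We renormalize the Casimir pressure of a massive scalar field in a smooth cavity of arbitrary shape and dimension. Only the interior problem is used, and no special regulator is needed. The pressure can be made to decrease with the mass at any exponential rate below the length $L$ of the shortest billiard loop. When this loop is unique, transversal and nondegenerate, the rate $L$ is attained if and only if its Morse index is even. The answer is then unique to all orders in $1/m$. We give its leading term for two different radii of curvature, and settle the same question for the mean pressure in a generic convex body.

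\section*{Introduction}

The Casimir force between plane walls \cite{casimir} decreases exponentially with the mass $m$ of the field. For a single curved wall the answer depends on the renormalization. One may add the exterior problem \cite{bender}, or subtract the leading heat kernel terms and require the result to vanish as $m\to\infty$ \cite{bekl,bp}. Both prescriptions leave inverse powers of $m$.

Dubikovsky, Silaev and Timofeevskaya \cite{dst} proposed to assign all such powers to the surface divergence. They obtained an exponentially decreasing pressure in a three-dimensional ball. Their construction needs separation of variables, a very strong regulator and an analytic continuation in its parameter. They left open the case of two different radii of curvature.

It has long been understood that nonlocal effects are carried by closed rays \cite{bb}. The optical approach \cite{sj} approximates the pressure by a sum over them, and Schaden \cite{schaden} pointed out the different roles of caustics in semiclassical estimates for a sphere and a cylinder. Berry and Howls \cite{bh} related closed rays to the high orders of the Weyl series, and Howls and Trasler \cite{ht} found that balls of odd dimension are exceptional. For separate bodies, where the subtraction is unambiguous, Fang and Strohmaier \cite{fs} derived the exponential decay rigorously from the wave trace.

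In this paper we solve the problem for an isolated cavity. Theorem~1 determines when the program of \cite{dst} can be carried out with the best exponent at a point of the wall, and gives the result. Theorem~2 does the same for the mean pressure, for an open dense set of convex bodies. Our tools are the usual analysis of reflected waves \cite{gm,hor} and a parity argument familiar from the theory of sharp wave fronts \cite{garding}. In the last section we show that the formula of \cite{dst} decreases as $e^{-4mR}$ and that its leading term is a special case of ours.

\section{Normalization point choice for an arbitrary surface}

Let $\hbar=c=1$. Denote by $u_j$ and $k_j^2$ the real normalized Dirichlet eigenfunctions and the eigenvalues of $-\Delta$ in the cavity $\Omega$, and by $n$ the outward normal. Since $(k^2+m^2)^{-1/2}=\frac2\pi\int_0^\infty K_0(mt)\cos kt\,dt$, the formal pressure at a point $x$ of the wall is
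\begin{gather}
p=\sum_j\frac{(\partial_nu_j(x))^2}{4\sqrt{k_j^2+m^2}}
=\frac1{2\pi}\int_0^\infty K_0(mt)\,W(t)\,dt,\label{formal}\\
W(t)=\sum_j(\partial_nu_j(x))^2\cos k_jt .\notag
\end{gather}
The tempered distribution $W$ does not depend on $m$.

We begin with an interval of length $\ell$. Poisson summation gives $W=-2\sum_{q\in\mathbb Z}\delta''(t-2q\ell)$. The term $q=0$ is the surface divergence, and the other terms are echoes from the far end. Removing the term $q=0$ gives the known answer $p=-\frac{m^2}\pi\sum_{q\ge1}K_0''(2qm\ell)$. So the usual subtraction removes the singularity at $t=0$ and contains no echo. We adopt this as the general rule.

From now on $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded domain with $C^\infty$ boundary. A \emph{subtraction} is a real even tempered distribution $V(t)$, independent of $m$ and smooth for $t\ne0$, such that $W-V$ is a bounded function near $t=0$. The renormalized pressure is
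\begin{equation}
p_V(m)=\frac1{2\pi}\int_0^\infty K_0(mt)\,[W(t)-V(t)]\,dt .\label{ren}
\end{equation}
Smoothness of $V$ means that the subtracted mode density $\sigma(k)$, the cosine transform of $V$, does not oscillate. It holds whenever $\sigma^{(j)}(k)=O(k^{N-j})$ for some $N$ and all $j$, as for a sum of Weyl terms. Some restriction of this kind is necessary, since otherwise one could subtract everything.

Formula (\ref{ren}) does not depend on the regulator. Insert into the mode sum and the subtracted term a factor $\phi(k/M)$, where $\phi$ is any even Schwartz function with $\phi(0)=1$. This convolves $W-V$ with an approximate identity, so the limit $M\to\infty$ is (\ref{ren}).

To locate the echoes, let $u$ solve the wave equation in $\Omega$ with boundary value $f$, vanishing in the far past, and put $\Lambda f=\partial_nu$. Expanding $u$ in the $u_j$, we find that for $t>0$ the kernel of $\Lambda$ is $-\sum_j\partial_nu_j(x)\,\partial_nu_j(x')\sin(k_jt)/k_j$. Hence
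\begin{equation}
W(t)=-\partial_t\Lambda(t,x,x),\qquad t>0.\label{WL}
\end{equation}

By a \emph{ray} we mean a generalized billiard trajectory of unit speed \cite[Sect.~24.3]{hor}. It is reflected specularly at transversal hits, and it may graze the wall or glide along it. Rays of bounded length form a compact set. We use the propagation theorem of Melrose and Sj\"ostrand \cite[Theorem~24.5.3]{hor}:
\begin{quote}
(P) Every point of the wave front set $WF(\Lambda f)$ outside $WF(f)$ is reached by a ray starting from a point of $WF(f)$.
\end{quote}
A \emph{loop} is a ray from $x$ to $x$. Let $L$ be the infimum of the lengths of loops. The tangential velocity is Lipschitz along a ray, so a short ray from $x$ either advances monotonically along the wall or leaves it almost normally. Thus $L>0$. By (P) and (\ref{WL}), $W$ is smooth on $(0,L)$; compare \cite{zelditch}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $T\le L$. Then $p_V=O(e^{-mT'})$ as $m\to\infty$ for every $T'<T$ if and only if $V=W$ on $(0,T)$.}

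\medskip\noindent\emph{Proof.} Sufficiency follows from the asymptotics of $K_0$. For the converse, fix $T'<T$. Multiply $W-V$ by a smooth cutoff supported in $t<T$ and equal to 1 near $[0,T']$. We obtain a bounded function $g$ with $\int_0^\infty K_0(mt)g\,dt=O(e^{-mT'})$. Since $K_0(mt)=\int_t^\infty e^{-ms}(s^2-t^2)^{-1/2}ds$, this integral is the Laplace transform $\hat a(m)$ of the bounded function
$$a(s)=\int_0^s\frac{g(t)\,dt}{\sqrt{s^2-t^2}} .$$
The function $e^{mT'}\hat a(m)$ is of exponential type in $\re m\ge1$. It is bounded on the line $\re m=1$ and on the real axis. By the Phragm\'en--Lindel\"of theorem, applied in the two quadrants, it is bounded in the half-plane. The Paley--Wiener theorem then gives $a=0$ on $(0,T')$, and Abel inversion gives $g=0$ there. $\square$

\medskip
Take $V=\chi W$, where the even cutoff $\chi$ equals 1 on $[-T,T]$ and is supported in $(-L,L)$. We see that \emph{every rate $T<L$ is attained, at every point of every smooth wall}. By finite propagation speed, this $V$ depends only on the part of $\Omega$ within distance $L/2$ of $x$. However, the leading behaviour of such an answer reflects the cutoff and not the distant wall.

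We therefore call a subtraction \emph{optimal} if $p_V=O(e^{-mT})$ for all $T<L$, and take this as our normalization condition. By Lemma~1,
\begin{equation}
\begin{array}{c}\text{an optimal subtraction exists if and only if}\\ W|_{(0,L)}\ \text{has a smooth extension past}\ t=L.\end{array}\label{crit}
\end{equation}
Any such extension with bounded support serves as $V$. For two parallel planes, the usual half-space subtraction is optimal.

\section{The first echo and the renormalized pressure}

Consider a loop $\gamma$ with vertices $x=y_0,y_1,\dots,y_r,y_{r+1}=x$. Let $\ell_j=|y_{j+1}-y_j|$, and let $\theta_j$ be the angle of incidence at $y_j$. Let $H$ be the Hessian, in orthonormal frames, of the length $F=\sum\ell_j$ as a function of $y_1,\dots,y_r\in\partial\Omega$. We call $\gamma$ \emph{regular} if it meets the wall only at its vertices, does so transversally, and $\det H\ne0$. Its \emph{index} $\mu$ is the number of negative eigenvalues of $H$.

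Assume that there are finitely many shortest loops and that all are regular. Summing over them, with orientation, define
\begin{equation}
Z=\sum_\gamma(-1)^r\,i^\mu A_\gamma,\qquad
A_\gamma=\frac{\prod_{j=0}^{r+1}\cos\theta_j}{|\det H|^{1/2}\prod_{j=0}^r\ell_j^{(d-1)/2}} .\label{Z}
\end{equation}

Criterion (\ref{crit}) involves all orders of the singularity at $t=L$, so we must follow the phase of every term. Put $\kappa=ik$ and $\kappa^\alpha=k^\alpha e^{i\pi\alpha/2}$ for $k>0$. A \emph{real series} is an asymptotic sum $\kappa^\alpha\sum_{q\ge0}a_q\kappa^{-q}$ with smooth real coefficients. An expression $ae^{-\kappa\psi}$ will stand for the wave
\begin{equation}
\frac1\pi\re\int_1^\infty a\,e^{\kappa(t-\psi)}dk,\label{wave}
\end{equation}
considered modulo smooth functions. Let a real phase $F$ in $N$ variables have a single critical point, nondegenerate and of index $\mu$. Stationary phase \cite[Theorem~7.7.5]{hor} gives
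\begin{equation}
\int a\,e^{-\kappa F}dy\sim i^\mu\Big(\frac{2\pi}\kappa\Big)^{N/2}\frac{e^{-\kappa F}}{|\det F''|^{1/2}}\,(a+\dots),\label{sp}
\end{equation}
evaluated at that point. The corrections are real differential operators applied to $a$ and multiplied by powers of $1/\kappa$. So if $a$ is a real series, the bracket is one too.

\emph{Localization.} In normal coordinates $y$ on the wall centred at $x$, the source $\delta(t)\delta_x$ has the form (\ref{wave}) with amplitude $(k/2\pi)^{d-1}\int e^{-\kappa\eta\cdot y}d\eta$. For each shortest loop, insert a real cutoff in $\eta$ equal to 1 near its initial tangential velocity. Call the result $f_\gamma$. No ray from the wave front set of $\delta(t)\delta_x-\sum f_\gamma$ is at $x$ at time $L$. By (P), only the $f_\gamma$ contribute to the singularity.

\emph{One segment.} Take boundary data $ae^{-\kappa\psi}$ supported near a vertex, with $a$ a real series and $|\nabla\psi|=\sin\theta<1$. Geometrical optics gives a local solution $U$ running into $\Omega$. Its phase $\Psi$ is real, and its transport equations
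$$2\nabla\Psi\cdot\nabla a_q+a_q\Delta\Psi=\Delta a_{q-1}$$
are real. Hence on the wall $\partial_nU=\kappa(a\cos\theta+\dots)e^{-\kappa\psi}$, again with a real series.

We continue $U$ along the segment by Green's formula $U=\int(G\,\partial_nU-U\partial_nG)\,dS$. The free retarded Green function at distance $\rho$ is
$$G\sim\tfrac12\,\kappa^{(d-3)/2}(2\pi\rho)^{-(d-1)/2}e^{-\kappa\rho}\,(1+\dots),$$
also with a real series. Therefore
\begin{equation}
U(z)=\int\Big(\frac{\kappa}{2\pi\rho}\Big)^{\frac{d-1}2}\Big(\frac{\cos\theta+\cos\theta'}2\,a+\dots\Big)e^{-\kappa(\psi+\rho)}\,dS_y.\label{leg}
\end{equation}
Here $\rho=|z-y|$, and $\theta'$ is the angle between $z-y$ and the inward normal. At stationary points $\theta'=\theta$. Formula (\ref{leg}) is a superposition of spherical waves, each with a smooth phase at the next vertex. So the step can be repeated there with boundary data $-U$, whatever caustics lie in between.

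\emph{The whole loop.} On the first segment $\psi=\eta\cdot y$. The integral over $(y,\eta)$ has index $d-1$ and $|\det F''|=1$, so (\ref{sp}) cancels the factor $(k/2\pi)^{d-1}$. What remains is a spherical wave from $x$, whose amplitude is a real series beginning with $(\kappa/2\pi\rho)^{(d-1)/2}\cos\theta_0$. We then apply (\ref{leg}) at $y_1,\dots,y_r$, and add the wave reflected at $y_{r+1}$.

Each wave is cut off outside a space-time neighbourhood of its segment. Choose the cutoff in $\eta$ so narrow that all rays from $WF(f_\gamma)$ stay where the other cutoffs equal 1. The sum of the waves then solves the boundary problem with smooth errors until a time slightly later than $L$. So it differs from the exact solution by a smooth function.

At the last vertex, the normal derivative of the incident plus reflected wave is $-2\kappa\cos\theta_{r+1}$ times the incident wave, up to lower real terms. Thus $\gamma$ contributes $\int b\,e^{-\kappa F}dy_1\cdots dy_r$ to $\Lambda(t,x,x)$. Here $b$ is a real series whose leading term at $\gamma$ is
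\begin{equation}
2(-1)^{r+1}\kappa\prod_{j=0}^{r+1}\cos\theta_j\ \prod_{j=0}^r\Big(\frac\kappa{2\pi\ell_j}\Big)^{\frac{d-1}2}.\label{b}
\end{equation}
By (\ref{sp}) and (\ref{WL}), near $t=L$ the distribution $W$ is, modulo a smooth function, the wave
\begin{equation}
\frac{2\kappa^\alpha e^{-\kappa L}}{(2\pi)^{(d-1)/2}}\sum_\gamma(-1)^r\,i^\mu\Big(A_\gamma+\frac{b_{\gamma,1}}\kappa+\frac{b_{\gamma,2}}{\kappa^2}+\dots\Big),\qquad\alpha=\frac{d+3}2 .\label{echo}
\end{equation}
The numbers $b_{\gamma,q}$ are \emph{real}. They depend continuously on finitely many Taylor coefficients of the wall at the vertices.

\emph{Even indices.} Put $s=t-L$. Modulo smooth functions, the wave $\kappa^\beta e^{-\kappa L}$ is the distribution $s_+^{-\beta-1}/\Gamma(-\beta)$. This distribution vanishes for $s<0$ and has Laplace transform $\kappa^\beta$. If all $\mu$ are even, then (\ref{echo}) is a real series. Removing sufficiently many of these one-sided terms from $W$ leaves a function of class $C^M$, with $M$ as large as we please. Hence all derivatives of $W$ have limits as $t\uparrow L$, and an optimal $V$ exists by (\ref{crit}).

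For any optimal $V$, removing the same terms from $W-V$ leaves a $C^M$ function vanishing for $s<0$. This function is $O(s^M)$. The asymptotic series of (\ref{ren}) is therefore obtained term by term from (\ref{echo}) and the expansion $K_0(mt)\sim(\pi/2mt)^{1/2}e^{-mt}(1+\dots)$. It does not involve $V$.

\emph{Odd indices.} For $s<0$ and $\beta>-1$,
$$\int_0^\infty\kappa^\beta e^{\kappa s}dk=-i\,\Gamma(\beta+1)\,|s|^{-\beta-1}$$
in the sense of distributions. So (\ref{echo}) gives
$$W(t)=\frac{2\,\Gamma(\alpha+1)}{\pi(2\pi)^{(d-1)/2}}\,\frac{\im Z}{(L-t)^{\alpha+1}}+O\big((L-t)^{-\alpha}\big),\qquad t\uparrow L.$$
If $\im Z\ne0$, then $W$ is unbounded on the left of $L$, and (\ref{crit}) fails. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the shortest loops at $x$ be finite in number and regular.}

\emph{(a) If all their indices are even, optimal subtractions exist. All of them give the same asymptotic series}
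\begin{equation}
p_V(m)\sim\frac{m^{d/2+1}e^{-mL}}{(2\pi)^{d/2}L^{1/2}}\Big(Z+\frac{c_1}m+\frac{c_2}{m^2}+\dots\Big).\label{main}
\end{equation}
\emph{If $Z\neq0$, no subtraction gives a faster decrease.}

\emph{(b) If $\im Z\ne0$, then for every subtraction there is $T<L$ such that $e^{mT}p_V(m)$ is unbounded as $m\to\infty$.}

\emph{In particular, if the shortest loop is unique up to reversal, an optimal subtraction exists if and only if its index is even.}

\medskip
The authors of \cite{dst} asked that a small deformation of the wall should not change the character of the answer. Our normalization has this property. Let the wall and the point $x$ depend smoothly on parameters, and suppose that initially the shortest loop $\gamma$ is regular and unique up to reversal. By the implicit function theorem, $\gamma$ persists with the same $r$ and $\mu$.

Suppose that for a sequence of parameters tending to the initial value there were other loops no longer than this one. Their lengths are bounded below, by the argument that gave $L>0$. Treating the parameters as extra coordinates, we may use compactness of rays. A subsequence then converges to a loop of length at most $L$, that is, to $\gamma$ or its reverse. This contradicts the uniqueness in the implicit function theorem. So both alternatives of Theorem~1 are stable, and $L$, $Z$, $c_q$ vary continuously.

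\section{Two different radii of curvature}

Let $d=3$, and let the only shortest loop be a chord of length $\ell$ traversed there and back. The chord makes an angle $\theta$ with the normal at $x$ and is normal to the wall at its far end. Let $R_1,R_2$ be the principal radii at that end, counted positive for a convex cavity. The eigenvalues of $H$ are $2(1/\ell-1/R_i)$, and (\ref{main}) becomes
\begin{equation}
p_V\simeq\mp\,\frac{m^{5/2}e^{-2m\ell}}{(4\pi\ell)^{3/2}}\;\frac{\cos^2\theta}{\sqrt{(1-\ell/R_1)(1-\ell/R_2)}} .\label{two}
\end{equation}
There are three nondegenerate cases.
\begin{itemize}
\item Both factors under the root are positive. The sign is minus, and the wall is attracted. For $R_i\to\infty$ and $\theta=0$ we recover the pressure between two planes.
\item Both factors are negative. The sign is plus, and the wall is repelled.
\item The factors have opposite signs. Then no optimal subtraction exists.
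\end{itemize}

In a ball of radius $R$, the loops are great circles and regular polygons, possibly star-shaped, inscribed in them. The shortest is the doubled diameter, so $L=4R$ and $\mu=d-1$. In even dimensions there is no optimal subtraction. In odd dimensions
\begin{equation}
p_V\simeq(-1)^{(d+1)/2}\,m\Big(\frac m{8\pi R}\Big)^{d/2}e^{-4mR}.\label{ball}
\end{equation}
By stability, the second case holds at every point of a slightly deformed three-dimensional ball.

The other two cases occur in an ellipsoid $Dy\cdot y=1$ with semi-axes $a,b,c$, where $a>2c$. Let $x$ be an end of the axis $c$. Along a loop of length $T$ we have $y''=-\lambda Dy$, with a measure $\lambda\ge0$ carried by the contacts with the wall. Since $(y\cdot y')'=1-\lambda$ and the vector $x$ is normal to the wall, the mass of $\lambda$ on $(0,T)$ is at most $T$.

The coordinate $q$ along the axis $a$ satisfies $q''=-\lambda q/a^2$ and vanishes at both ends. Hence
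$$\max q^2\le\frac T4\int q'^2\,dt=\frac T{4a^2}\int q^2\,d\lambda\le\frac{T^2}{4a^2}\max q^2 .$$
So either $q\equiv0$ or $T\ge2a>4c$. If $b>2c$, the same holds for the second coordinate. If $b=c$, a loop with $q\equiv0$ lies in a disc of radius $c$. In both situations the doubled axis is the only shortest loop, with $\ell=2c$, $R_1=a^2/c$ and $R_2=b^2/c$. Thus $b>2c$ gives the first case and $b=c$ the third.

\section{Mean pressure in a convex body}

Let the wall now have positive principal curvatures. The mean pressure is
$$\bar p=\frac1{d|\Omega|}\int_{\partial\Omega}(x\cdot n)\,p\,dS .$$
By Rellich's identity $\int(x\cdot n)(\partial_nu_j)^2dS=2k_j^2$, it is minus the derivative of the zero-point energy with respect to volume under dilation. It has the form (\ref{formal}), with $W$ replaced by the corresponding average $\overline W$. We define subtractions for $\overline W$ as before.

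Integration over $x$ leaves only the loops whose initial and final tangential velocities agree. These are periodic trajectories and closed geodesics of the wall, as in the Poisson relation \cite{am,gm}. In this section $L$ denotes their least length. Lemma~1 and criterion (\ref{crit}) hold for $\overline W$ without change.

We use a theorem of D.~and K.~Bezdek \cite{bezdek}, in the form given in \cite{abks}. It says that the length of the shortest periodic trajectory is the least length of a closed polygon that cannot be translated into the interior of $\Omega$. A polygon with vertices on the wall cannot be so translated if the convex hull of their normals contains 0.

Along a closed ray the changes of velocity add up to zero, so the convex hull of its normals contains 0. By Carath\'eodory's theorem, an affinely independent subset of them has the same property. Passing to the corresponding polygon strictly shortens a geodesic, and strictly shortens a periodic trajectory if any vertex is omitted. Hence $L$ is attained only on periodic trajectories. The normals $n_1,\dots,n_r$ of each are affinely independent and satisfy $\sum\lambda_jn_j=0$, where $\lambda_j=2\cos\theta_j$. In particular $r\le d+1$, and they span a space of dimension $r-1$.

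Let $H$ now be the Hessian of the length with respect to all $r$ vertices.

\medskip\noindent\textbf{Lemma 2.} \emph{For a shortest periodic trajectory, $H$ has exactly $d+1-r$ negative eigenvalues.}

\medskip\noindent\emph{Proof.} Let $P_j$ be the projection orthogonal to the $j$th segment, and $\mathrm{II}_j>0$ the second fundamental form at $y_j$. Then
\begin{equation}
H(\xi)=\sum_j\frac{|P_j(\xi_{j+1}-\xi_j)|^2}{\ell_j}-\sum_j\lambda_j\,\mathrm{II}_j(\xi_j).\label{hess}
\end{equation}
This is negative definite on the common translations orthogonal to all $n_j$. They form a space of dimension $d+1-r$.

Next consider the nearby configurations whose normals are linearly dependent. The $d\times r$ matrices of rank $r-1$ have codimension $d+1-r$, and the Gauss map is a diffeomorphism. So these configurations form a submanifold $\mathcal M$ of that codimension. On $\mathcal M$ the coefficients of the linear relation remain positive, so the length is at least $L$. Hence $H\ge0$ on the tangent space of $\mathcal M$. $\square$

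\medskip
Call the body \emph{generic} if all its shortest periodic trajectories have $\det H\ne0$ and the same $r$. We now check that such bodies form an open dense set in the $C^\infty$ topology.

The length of a chord is comparable to $\cos\theta$ at either end. Since $r\le d+1$, all segments of a shortest trajectory are therefore bounded below, uniformly for nearby bodies. Also $L$ is continuous, being monotone under inclusion and homogeneous under dilation. So shortest trajectories of converging bodies have subsequences converging to shortest trajectories with the same $r$. This proves openness. It also shows that a generic body has finitely many shortest trajectories.

For density, fix a shortest trajectory and replace the support function $h$ by $h+\epsilon\varphi$. Here $\varphi\ge0$ vanishes only at $n_1,\dots,n_r$ and has positive definite Hessian there. The new body contains $\Omega$, and the trajectory survives, so $L$ is unchanged. Let a shortest trajectory of the new body have vertices $z_i$, normals $\nu_i$ and weights $\lambda_i$. If some $\varphi(\nu_i)>0$, then
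$$\sum\lambda_i\,z_i\cdot\nu_i>\sum\lambda_i\,h(\nu_i).$$
Since $\sum\lambda_i\nu_i=0$, a slightly shrunken copy of this polygon still could not be translated into $\Omega$. This contradicts the minimality of $L$.

So the $\nu_i$ are among the $n_j$. By affine independence, the trajectory visits exactly $y_1,\dots,y_r$ in some order, and it is also a shortest trajectory of $\Omega$. The deformation has strictly decreased every $\mathrm{II}_j$. The new form (\ref{hess}) is thus positive definite on the old tangent space of $\mathcal M$, and it is still negative definite on the translations. These spaces have complementary dimensions, so $\det H\ne0$. This proves density.

It remains to find the echo. We repeat the construction of Section~2 with a variable source point and a partition of unity in its position and direction. We then integrate over the diagonal with weight $x\cdot n/(d|\Omega|)$. Only neighbourhoods of the shortest periodic trajectories contribute to the singularity at $t=L$.

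Each oriented trajectory contributes once for each choice of initial vertex $y_j$. The amplitude is (\ref{b}) with $r-1$ intermediate reflections, and (\ref{sp}) is now applied to all $r$ vertices. The leading terms differ only by the factor $\lambda_j\,y_j\cdot n_j$. Summation by parts gives $\sum_j\lambda_j\,y_j\cdot n_j=L$. So by Lemma~2 the analogue of (\ref{echo}) is
$$(-1)^{r-1}\,i^{\,d+1-r}\,\frac{L\kappa^2e^{-\kappa L}}{d|\Omega|}\Big(\sum_\gamma B_\gamma+\dots\Big),\qquad
B_\gamma=\frac{\prod_{j=1}^r\cos\theta_j}{|\det H|^{1/2}\prod_{j=1}^r\ell_j^{(d-1)/2}},$$
with a real series in the bracket. All $B_\gamma$ are positive, so there is no cancellation. The last two steps of Section~2, with $\alpha=2$, give the result.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Omega$ belong to the open dense set of generic convex bodies, and let its shortest periodic trajectories have $r$ reflections. An optimal subtraction for the mean pressure exists if and only if $d+1-r$ is even. In that case all optimal subtractions give the same series}
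$$\bar p_V\sim(-1)^{d+\frac{d+1-r}2}\sqrt{\frac L{8\pi}}\;\frac{m^{3/2}e^{-mL}}{d|\Omega|}\Big(\sum_\gamma B_\gamma+\frac{\bar c_1}m+\dots\Big),$$
\emph{where the sum is over the oriented shortest trajectories.}

\medskip
For $d=3$ this means repulsion if $r=2$, no optimal subtraction if $r=3$, and attraction if $r=4$.

In a centrally symmetric body of inradius $\rho$, the shortest trajectories are doubled chords of length $2\rho$ \cite{ghomi}. So $r=2$, and in the generic case an optimal subtraction exists exactly in odd dimensions. The eigenvalues of $H$ are $-2/R_i$ and $2(1/\rho-1/R_i)$, whence $B_\gamma^{-2}=\prod_i16(\rho/R_i)(1-\rho/R_i)$. For every ellipsoid with semi-axes $a,b>c$ we obtain
$$\bar p_V\simeq\sqrt{\frac c{2\pi}}\;\frac{ab\;m^{3/2}e^{-4mc}}{64\pi c^3\sqrt{(a^2-c^2)(b^2-c^2)}} .$$

\section{Comparison with the earlier formula for a ball}

The final expression of \cite{dst} is $p_*=-\frac1{2\pi}\int_0^\infty g\big(R\sqrt{t^2+m^2}\big)\,dt$, where
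\begin{gather*}
g(y)=\frac{iy}{2R^3}\int_{-\infty}^\infty\tanh(\pi x)\,\big[h(2ix-\tfrac12)-h(2ix+\tfrac12)\big]\,dx,\\
h(\nu)=-\frac{\nu K_\nu'(y)}{\pi^2I_\nu(y)} .
\end{gather*}
The terms retained in its derivation are proportional to $e^{-2y}$. We show that they cancel.

First, $I_\nu(y)\ne0$ for $y>0$ and $\re\nu>-1$. Indeed, for $\re\sigma>0$ the function $v(s)=I_\sigma(e^s)$ satisfies $v''=(\sigma^2+e^{2s})v$. Therefore
$$\re(\bar\sigma v'\bar v)=\re\sigma\int_{-\infty}^s\big(|v'|^2+|\sigma v|^2+e^{2s'}|v|^2\big)\,ds'>0,$$
and so $yI_{\sigma-1}(y)=v'+\sigma v\ne0$.

For fixed $y$, the function $h$ decreases exponentially in $|\im\nu|$. We may thus shift the two contours by $\mp i/4$, so that $\nu=iu$ in both. The hyperbolic tangents combine into $-2i/\cosh\pi u$, and only the even part of $h(iu)$ survives. Using $I_{-\nu}-I_\nu=\frac2\pi\sin(\pi\nu)K_\nu$, we get
\begin{equation}
g(y)=\frac y{\pi^3R^3}\int_0^\infty u\tanh(\pi u)\,\frac{K_{iu}(y)K_{iu}'(y)}{|I_{iu}(y)|^2}\,du.\label{g}
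\end{equation}

We now use the standard representations \cite{watson}
\begin{gather*}
K_{iu}(y)=\frac12\int_{-\infty}^\infty e^{-y\cosh s+ius}ds,\\
|I_{iu}(y)|^2=\frac2\pi\int_0^{\pi/2}I_0(2y\cos\theta)\cosh(2u\theta)\,d\theta .
\end{gather*}
For $u=w\sqrt y$ and $y\to\infty$, Laplace's method shows that the fraction in (\ref{g}) is asymptotic to $-\pi^2e^{-4y-2w^2}$. Shifting $s$ by $i/\sqrt y$ bounds $|K_{iu}|$ and $|K_{iu}'|$ by $Cy^{-1/2}e^{-y-w}$, while $|I_{iu}|\ge I_0$. Dominated convergence then gives $g(y)\simeq-y^2e^{-4y}/(4\pi R^3)$. Integrating over $t$, we find
$$p_*\simeq\frac{m^{5/2}e^{-4mR}}{(8\pi R)^{3/2}},$$
which is (\ref{ball}) for $d=3$. To leading order, the pressure in a ball is opposite to the pressure between planes at distance $2R$.

\section*{Conclusions}

An exponentially decreasing Casimir pressure can be defined on any smooth wall, with an ordinary cutoff and without the exterior field. The best exponent is a more delicate matter. For a regular shortest loop it is available exactly when the index is even, and then the whole large-mass series is fixed by the geometry. The three-dimensional ball of \cite{dst} has index two. A sufficiently elongated spheroid shows that two different radii of curvature can produce a real obstruction.

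The method has limitations. We have not classified points whose shortest loop is degenerate or grazes the wall, although every rate below $L$ is still attained there. The obstruction concerns subtractions that contain no echo. Only the scalar field with Dirichlet conditions has been treated.

Finally, the normalization fixes the asymptotic series but not the value at a given mass. One may add to an optimal $V$ any smooth even function $\varphi$ with compact support in $|t|>L$. If $\int\varphi\,dt=0$, this shifts the massless limit by $\frac1{2\pi}\int_0^\infty\varphi\ln t\,dt$, which is arbitrary. So exponential decrease alone cannot determine the massless pressure, even in a ball.

\end{document}
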